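# The Expected Number of Real Roots of a Multihomogeneous System: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLennan [McL99] showed that the real roots of a random multihomogeneous system are uniformly distributed, and that their mean number is an explicit multiple of the mean absolute determinant of a Gaussian matrix. This result, Theorem 1 below, is proved here by computing the probability that one small ball contains a root. No area, coarea or Kac–Rice formula is used, nor is Sard's theorem, and the roots never have to be shown regular or isolated. We also derive McLennan's remaining theorems. Theorem 2 is a closed form containing the formulas of Shub and Smale [SS93] and Rojas [Roj96]. Theorem 3 bounds the mean on both sides, from below by the square root of the generic number of complex roots, and rests on the recursive inequalities of Theorem 4.

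## 1. Introduction

Exact formulas for the mean number of real roots of a random polynomial go back to Kac [Kac43]; see [EK95] for a survey. Kostlan [Kos93] found that $n$ forms of degree $d$, drawn from an orthogonally invariant Gaussian distribution, have on average $d^{n/2}$ roots in real projective $n$-space. Shub and Smale [SS93] allowed unequal degrees and obtained $\sqrt{d_1\cdots d_n}$. Rojas [Roj96] treated multihomogeneous systems whose equations share one multidegree. McLennan [McL99] removed this restriction with the determinant formula that is the subject of this paper. Our theorems are his, and keep the numbering of his preprint.

McLennan's proof applies Sard's theorem and a coarea formula to the manifold of pairs (system, root), and then integrates over the fibres. The quickest alternative we know is to quote the Gaussian Kac–Rice formula, as Azaïs and Wschebor [AW05] did for the Shub–Smale theorem; see also [KZ12]. That moves the work into the proof of the quoted formula, which involves the area formula, the exclusion of degenerate roots, and a passage from almost every level to the level zero [AAL23]. More recent treatments of mixed systems use the coarea formula [Mal22] or a kinematic formula [Bür23].

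The proof given here has two steps and needs none of these tools. First, surround each root by a small ball. The volume of the union, divided by the volume of one ball, tends to the number of roots and never exceeds it. By symmetry, it is therefore enough to find the probability that one fixed small ball $B$ contains a root. Second, write the system near the centre of $B$ as $c+g(x)$, where $c$ is the vector of constant terms. There is a root in $B$ exactly when $-c\in g(B)$. The probability of this is asymptotic to the density of $c$ at zero times the mean volume of $g(B)$, which produces the determinant.

Both steps have precedents. Recovering a mean count from a hitting probability is the idea of Korolyuk's theorem on stationary point processes [DVJ03, §3.3]. Feliu and Sadeghimanesh [FS20] solve each equation for one coefficient to obtain a Kac–Rice formula. Closest to our argument is the introduction of Evans [Eva06], which reasons with small balls and their images for $p$-adic systems. That reasoning is offered there as a heuristic, and the proof goes through a coarea formula.

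For Theorems 2–4 we follow McLennan's plan, with one shortcut. The coefficients in Theorem 4 are identified by making one equation linear, which replaces his equivariance lemma and Gamma function calculations.

Section 2 defines the random system, and Section 3 states Theorem 1. Sections 4 and 5 deduce Theorems 2–4. Sections 6 and 7 prove Theorem 1, and can be read directly after Section 3.

## 2. Random Multihomogeneous Systems

Fix nonnegative integers $\mathbf n=(n_1,\dots,n_k)$ with sum $n\ge1$, and an $n\times k$ matrix $\delta=(\delta_{ij})$ of nonnegative integers. The variables come in blocks $y_j=(y_{j0},\dots,y_{jn_j})$. For $i=1,\dots,n$ let
$$f_i(y)=\sum_a f_{ia}\,y^a,$$
where the sum is over all monomials having degree $\delta_{ij}$ in $y_j$ for every $j$. The coefficients $f_{ia}$ are independent centred normal variables with
$$\operatorname{Var}f_{ia}=\prod_{j=1}^k\frac{\delta_{ij}!}{a_{j0}!\cdots a_{jn_j}!}.\tag{1}$$

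The roots of $f=(f_1,\dots,f_n)$ form a subset of
$$P=\mathbf P^{n_1}(\mathbb R)\times\dots\times\mathbf P^{n_k}(\mathbb R).$$
Each factor is a unit sphere with antipodal points identified, and has half the volume of that sphere. Thus
$$\operatorname{vol}(P)=\prod_{j=1}^k\frac{\pi^{(n_j+1)/2}}{\Gamma(\frac{n_j+1}2)}=\pi^{n/2}\prod_{j=1}^k\frac{\Gamma(\frac12)}{\Gamma(\frac{n_j+1}2)}.\tag{2}$$
The group $G=O(n_1+1)\times\dots\times O(n_k+1)$ acts transitively on $P$ and preserves volume. The following invariance is well known (cf. [Kos93, EK95]).

**Lemma 2.1:** *For each $i$ and each $O\in G$, the polynomials $f_i\circ O$ and $f_i$ have the same distribution.*

**Proof:** By (1) and the multinomial theorem,
$$\mathbf E\big(f_i(y)f_i(y')\big)=\prod_j\langle y_j,y_j'\rangle^{\delta_{ij}}.$$
This covariance is $G$-invariant, and it determines the distribution of a centred Gaussian polynomial. ∎

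## 3. The Determinant Formula

For open $W\subset P$ let $N(W)\in\{0,1,\dots,\infty\}$ be the number of roots of $f$ in $W$, and put $E(\mathbf n,\delta)=\mathbf E\,N(P)$.

Let $Z$ be an $n\times n$ matrix with columns indexed by the pairs $(j,h)$, where $1\le j\le k$ and $1\le h\le n_j$. Its entries are independent centred normal variables, and the entry in row $i$ and column $(j,h)$ has variance $\delta_{ij}$.

**Theorem 1:**

(a) *The mean number of roots is*
$$E(\mathbf n,\delta)=2^{-n/2}\Big(\prod_{j=1}^k\frac{\Gamma(\frac12)}{\Gamma(\frac{n_j+1}2)}\Big)\,\mathbf E|\det Z|.\tag{3}$$

(b) *For every open $W\subset P$,*
$$\mathbf E\,N(W)=\frac{\operatorname{vol}(W)}{\operatorname{vol}(P)}\,E(\mathbf n,\delta).$$

We draw the consequences first and give the proof in Sections 6 and 7.

## 4. A Closed Form

**Theorem 2:** *If $\delta_{ij}=d_ie_j$ for nonnegative integers $d_i$ and $e_j$, then*
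$$E(\mathbf n,\delta)=\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac12)}\Big(\prod_{j=1}^k\frac{\Gamma(\frac12)}{\Gamma(\frac{n_j+1}2)}\Big)\sqrt{\prod_i d_i\prod_j e_j^{n_j}}.$$

**Proof:** Let $Z_0$ have independent standard normal entries. Scaling its rows and columns gives
$$\mathbf E|\det Z|=\Big(\prod_i d_i\prod_j e_j^{n_j}\Big)^{1/2}\,\mathbf E|\det Z_0|.$$
Almost surely, $n$ random linear forms have exactly one common root in $\mathbf P^n(\mathbb R)$. Applied to that system, (3) says that $\mathbf E|\det Z_0|=2^{n/2}\Gamma(\frac{n+1}2)/\Gamma(\frac12)$. Now substitute in (3). ∎

## 5. Comparison with the BKK Bound

Call a map $\sigma:\{1,\dots,n\}\to\{1,\dots,k\}$ an *assignment* if it takes each value $j$ exactly $n_j$ times, and give it the weight $w(\sigma)=\prod_i\delta_{i\sigma(i)}$. Let $\Delta$ and $\Delta_{1/2}$ be the $n\times n$ matrices whose entries in row $i$ and column $(j,h)$ are $\delta_{ij}$ and $\sqrt{\delta_{ij}}$ respectively. Each assignment accounts for $n_1!\cdots n_k!$ equal terms in their permanents, so we may define
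$$BKK(\mathbf n,\delta)=\sum_\sigma w(\sigma)=\frac{\operatorname{per}\Delta}{n_1!\cdots n_k!},\qquad U(\mathbf n,\delta)=\sum_\sigma\sqrt{w(\sigma)}=\frac{\operatorname{per}\Delta_{1/2}}{n_1!\cdots n_k!}.$$

The first number is the generic number of complex roots. Indeed, set every $y_{j0}=1$ and let $Q_i$ be the Newton polytope of $f_i$. Bernshtein's theorem [Ber75] says that the generic number of roots in $(\mathbb C\setminus\{0\})^n$ is the coefficient of $s_1\cdots s_n$ in the volume of $\sum_i s_iQ_i$. This polytope is a product of simplices, with volume $\prod_j(\sum_i s_i\delta_{ij})^{n_j}/n_j!$, so the coefficient is $\sum_\sigma w(\sigma)$.

For the rest of this section $j$ ranges over the indices with $n_j>0$. Write $\mathbf e_j$ for the $j$th unit vector, and $\delta^{-i}$ for $\delta$ without its $i$th row. When $n=0$ there is one point and no equation, and we set $E=BKK=U=1$. Sorting assignments by the value $\sigma(i)$ gives, for every $i$,
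$$\begin{aligned}BKK(\mathbf n,\delta)&=\sum_j\delta_{ij}\,BKK(\mathbf n-\mathbf e_j,\delta^{-i}),\\ U(\mathbf n,\delta)&=\sum_j\sqrt{\delta_{ij}}\;U(\mathbf n-\mathbf e_j,\delta^{-i}).\end{aligned}\tag{4}$$

McLennan calls $(\mathbf n,\delta)$ *simply reducible* if, for some $i$, the first sum in (4) has at most one nonzero term, and the pair occurring in that term, if there is one and $n>1$, is again simply reducible. By induction on $n$, this holds exactly when at most one assignment has positive weight.

**Theorem 3:** *We have*
$$U(\mathbf n,\delta)\ \ge\ E(\mathbf n,\delta)\ \ge\ \sqrt{BKK(\mathbf n,\delta)}.$$
*Both inequalities are equalities if $(\mathbf n,\delta)$ is simply reducible, and both are strict otherwise.*

The induction step is supplied by the next result. Abbreviate $E_{ij}=E(\mathbf n-\mathbf e_j,\delta^{-i})$.

**Theorem 4:** *For every $i$,*
$$\sum_j\sqrt{\delta_{ij}}\,E_{ij}\ \ge\ E(\mathbf n,\delta)\ \ge\ \Big(\sum_j\delta_{ij}E_{ij}^2\Big)^{1/2}.$$
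*Both inequalities are equalities if $\delta_{ij}E_{ij}>0$ for at most one $j$, and both are strict otherwise.*

**Proof of Theorem 3:** The inequalities follow by induction on $n$ from (4) and Theorem 4. If at most one assignment has positive weight, the two bounds coincide. Otherwise take two assignments $\sigma,\tau$ of positive weight, and an $i$ with $\sigma(i)\ne\tau(i)$. For $j=\sigma(i)$ and for $j=\tau(i)$ we have
$$\delta_{ij}E_{ij}^2\ge\delta_{ij}\,BKK(\mathbf n-\mathbf e_j,\delta^{-i})>0.$$
The induction step with this $i$ is therefore strict on both sides. ∎

**Proof of Theorem 4:** Let $\xi_j\in\mathbb R^{n_j}$ list the cofactors of the entries of $Z$ in row $i$ and block $j$. Conditionally on the other rows, $\det Z$ is centred normal with variance $\sum_j\delta_{ij}\|\xi_j\|^2$. Hence (3) gives
$$E(\mathbf n,\delta)=\mathbf E\sqrt{\textstyle\sum_j\delta_{ij}X_j^2},\qquad X_j=\kappa\|\xi_j\|,\tag{5}$$
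where $\kappa>0$ depends only on $\mathbf n$.

The $X_j$ do not involve the $i$th row of $\delta$. We may therefore find $\mathbf EX_j$ from (5) by taking that row to be $\mathbf e_j$. Then $f_i$ is a linear form in $y_j$, almost surely nonzero and independent of the other equations. Condition on it. By Lemma 2.1, the mean number of roots of the other equations on its zero set is the same as on $\{y_{jn_j}=0\}$. By (1), setting $y_{jn_j}=0$ turns them into the random system of type $(\mathbf n-\mathbf e_j,\delta^{-i})$. Thus $\mathbf EX_j=E_{ij}$.

Return to the given $\delta$, and put $V=(\sqrt{\delta_{ij}}X_j)_j$. The assertion is now
$$\sum_j\mathbf EV_j\ \ge\ \mathbf E\|V\|\ \ge\ \|\mathbf EV\|,$$
and both parts are the triangle inequality. If at most one $\mathbf EV_j$ is positive, the three quantities agree.

Suppose that $\mathbf EV_j$ and $\mathbf EV_l$ are positive, with $j\ne l$. Then $V_j^2$ and $V_l^2$ are nonzero polynomials in those entries of $Z$ that have positive variance. Both are almost surely positive, so the first inequality is strict. Equality in the second would make $V$ almost surely proportional to $\mathbf EV$, so the two polynomials would be constant multiples of each other. This is impossible, because in the entries of block $j$ they are homogeneous of the different degrees $2n_j-2$ and $2n_j$. ∎

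## 6. Counting Roots with Small Balls

We turn to the proof of Theorem 1. Define the distance between $\zeta,\zeta'\in P$ to be the largest of the $k$ angles between the lines $\zeta_j$ and $\zeta_j'$. Let $B(\zeta,r)$ be the closed ball of radius $r$ about $\zeta$. The transitive group $G$ preserves distance, volume and the distribution of $f$, so neither
$$v(r)=\operatorname{vol}B(\zeta,r)\qquad\text{nor}\qquad p(r)=\Pr\big(f\text{ has a root in }B(\zeta,r)\big)$$
depends on $\zeta$.

**Proposition 6.1:** *If $p(r)/v(r)\to\lambda<\infty$ as $r\downarrow0$, then $\mathbf E\,N(W)=\lambda\operatorname{vol}(W)$ for every open $W\subset P$.*

**Proof:** The open sets $W_r=\{\zeta:B(\zeta,r)\subset W\}$ increase to $W$ as $r\downarrow0$. Put
$$T_r=\frac{\operatorname{vol}\{\zeta\in W_r: f\text{ has a root in }B(\zeta,r)\}}{v(r)}.$$
By compactness of $P$, having a root in $B(\zeta,r)$ is a closed condition on $(f,\zeta)$. So by Fubini's theorem $T_r$ is measurable, and
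$$\mathbf E\,T_r=\operatorname{vol}(W_r)\,\frac{p(r)}{v(r)}\longrightarrow\lambda\operatorname{vol}(W).$$

The set in the definition of $T_r$ is covered by the balls of radius $r$ about the roots in $W$, so $T_r\le N(W)$. Conversely, given $m$ distinct roots in $W$, the balls about them are disjoint and lie in $W_r$ once $r$ is small, and then $T_r\ge m$. Hence $T_r\to N(W)$ for every $f$, whether $N(W)$ is finite or not. In particular $N(W)$ is measurable, and Fatou's lemma gives
$$\mathbf E\,N(W)\le\lim_{r\downarrow0}\mathbf E\,T_r\le\mathbf E\,N(W).\qquad ∎$$

## 7. The Probability of a Root in One Ball

It remains to compute $\lambda$. We use the familiar interpretation of a Jacobian determinant at one point (cf. [Rud87, Th. 7.24]), and include its proof. Write $\operatorname{Leb}$ for Lebesgue measure on $\mathbb R^n$.

**Lemma 7.1:** *Let $K$ be the closed unit ball of a norm on $\mathbb R^n$, and let $g:\mathbb R^n\to\mathbb R^n$ be a polynomial map with $g(0)=0$. Then*
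$$\lim_{t\downarrow0}\frac{\operatorname{Leb}(g(tK))}{\operatorname{Leb}(tK)}=|\det Dg(0)|.$$

**Proof:** If $Dg(0)$ is singular, then $g(tK)$ has diameter $O(t)$ and lies within $O(t^2)$ of a hyperplane, so its measure is $O(t^{n+1})$.

Otherwise, composing with $Dg(0)^{-1}$, we may assume that $g(x)=x+q(x)$ with $q(0)=0$ and $Dq(0)=0$. On $tK$ the map $q$ has Lipschitz constant $\eta=O(t)$ in the given norm. It suffices to observe that, when $\eta<1$,
$$(1-\eta)tK\subset g(tK)\subset(1+\eta)tK.$$
The second inclusion is the triangle inequality. For the first, if $u\in(1-\eta)tK$, then $x\mapsto u-q(x)$ is a contraction of $tK$ into itself, and its fixed point satisfies $g(x)=u$. ∎

**Proposition 7.2:** *As $r\downarrow0$, $\;p(r)/v(r)\to(2\pi)^{-n/2}\,\mathbf E|\det Z|$.*

**Proof:** Use the affine coordinates $y_j=(1,x_j)$, with $x_j\in\mathbb R^{n_j}$. The ball of radius $r<\pi/2$ about $x=0$ is $tK$, where $t=\tan r$ and $K=\{x:\max_j\|x_j\|\le1\}$. The derivative of this chart at the origin is an isometry, so $v(r)/\operatorname{Leb}(tK)\to1$.

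In these coordinates write $f(x)=c+g(x)$ with $g(0)=0$. By (1), the constant term of $f_i$ has variance $1$, and the coefficient of $x_{jh}$ has variance $\delta_{ij}$ (it is zero if $\delta_{ij}=0$). So $c$ is a standard normal vector independent of $g$, and $Dg(0)$ is distributed as $Z$.

The system has a root in $tK$ if and only if $-c\in g(tK)$. If $\varphi$ is the standard normal density on $\mathbb R^n$, it follows that
$$\frac{p(r)}{\operatorname{Leb}(tK)}=\mathbf E\bigg(\frac1{\operatorname{Leb}(tK)}\int_{g(tK)}\varphi(u)\,du\bigg).$$
For fixed $g$ the set $g(tK)$ shrinks to the origin. By Lemma 7.1, the quantity in parentheses therefore tends to $\varphi(0)\,|\det Dg(0)|$.

Let $L$ be the sum of the absolute values of all coefficients of $g$. For $t\le1$ we have $g(tK)\subset[-Lt,Lt]^n$, so the same quantity is at most $\varphi(0)(2L)^n/\operatorname{Leb}(K)$, which has finite mean. Since $\varphi(0)=(2\pi)^{-n/2}$, dominated convergence gives the claim. ∎

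**Proof of Theorem 1:** By Propositions 6.1 and 7.2, every open $W\subset P$ satisfies
$$\mathbf E\,N(W)=(2\pi)^{-n/2}\operatorname{vol}(W)\,\mathbf E|\det Z|.$$
This gives (b). Taking $W=P$ and using (2) gives (a). ∎
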